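# Hitting probabilities in inner uniform subgraphs: a proof by telescoping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dautenhahn and Saloff-Coste proved a two-sided estimate for the probability that a random walk on a Harnack graph ever leaves an inner uniform subgraph. Their proof rests on the Dirichlet heat kernel theory of inner uniform domains. We prove the same theorem without that theory. The series in the estimate turns out to be comparable to a telescoping series whose sum is exactly the hitting probability. The only facts we quote are standard properties of the ambient Harnack graph.

## 1. Introduction

### Setting

Let $G$ be an infinite connected graph with distance $d$ and closed balls $B(x,r)$. It carries symmetric edge weights $\mu_{xy}$ and vertex weights $\pi(x)\ge\sum_y\mu_{xy}$. The walk $(X_n)$ moves from $x$ to a neighbour $y$ with probability $P(x,y)=\mu_{xy}/\pi(x)$, and otherwise stays at $x$. As in [DS], the walk is uniformly lazy and the weights are *controlled*: $P(x,y)\ge 1/C_c$ for $x\sim y$. Put
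$$V(x,r)=\pi(B(x,r)),\qquad p_n(x,y)=P^n(x,y)/\pi(y)=p_n(y,x).$$
A function $f$ is harmonic on a set if $Pf=f$ there, and superharmonic if $Pf\le f$ there.

We assume that $G$ is a *Harnack graph*, that is, it satisfies the equivalent conditions of Delmotte's theorem [De, Theorem 1.7]. Such a graph has the following properties.

* **(D)** $V(y,R)\le C(R/r)^\gamma V(x,r)$ whenever $0<r\le R$ and $d(x,y)\le R$.
* **(H)** If $u\ge0$ is harmonic on $B(x,r)$, then $\max_{B(x,r/2)}u\le C\min_{B(x,r/2)}u$.
* **(G)** For $n\ge\max(1,d(x,y))$,
$$\frac{c}{V(x,\sqrt n)}e^{-Cd(x,y)^2/n}\le p_n(x,y)\le\frac{C}{V(x,\sqrt n)}e^{-c\,d(x,y)^2/n}.$$

Let $K\subset G$ be nonempty, with $\Gamma=G\setminus K$ infinite and connected. Write $d_\Gamma$, $B_\Gamma$, $V_\Gamma$ for the distance, balls and volumes of the induced graph $\Gamma$. Let $\partial\Gamma$ be the set of vertices of $K$ adjacent to $\Gamma$, and $\partial_I\Gamma$ the set of vertices of $\Gamma$ adjacent to $K$. Put
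$$\delta(x)=d(x,K),\qquad \tau=\inf\{n\ge0:X_n\in K\},\qquad\psi(x)=\mathbb P^x(\tau<\infty).$$

The subgraph $\Gamma$ is *inner uniform* if any $a,b\in\Gamma$ are joined by a path $z_0,\dots,z_\ell$ in $\Gamma$ with
$$\ell\le C_U\,d_\Gamma(a,b),\qquad \delta(z_j)\ge c_u\bigl(1+\min(j,\ell-j)\bigr).$$
Taking $a\in\partial_I\Gamma$ shows that $c_u\le1$. For $x\in\Gamma$ and $r\ge 1$, let $x_r\in\Gamma$ be any point with
$$d_\Gamma(x,x_r)\le r/4,\qquad\delta(x_r)\ge c_ur/8.$$
One choice is $z_{\lfloor r/4\rfloor}$ on a path as above from $x$ to a point at inner distance at least $r$.

A *harmonic profile* is a function $h$ on $G$ that vanishes on $K$ and is positive and harmonic on $\Gamma$.

The constants $c,C$, and those implicit in $\approx$, depend only on the constants in the hypotheses. Any further dependence is indicated.

### The theorems

**Theorem 1** ([DS, Theorem 3.4]). *Let $\Gamma$ be inner uniform, with harmonic profile $h$. For all $x\in\Gamma\setminus\partial_I\Gamma$,*
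$$\psi(x)\approx\sum_{n\ge d_\Gamma(x,\partial_I\Gamma)^2}\ \sum_{\substack{y\in\partial_I\Gamma\\ d_\Gamma(x,y)^2\le n}}\frac{h(x)}{h(x_{\sqrt n})}\,\frac{h(y)}{h(y_{\sqrt n})}\,\frac{\pi(y)}{V_\Gamma(x,\sqrt n)}.\tag{1}$$
*Suppose also that $\Gamma$ is uniformly $S$-transient, meaning that $\psi\le1-\varepsilon$ on $\{\delta\ge L\}$ for some $L,\varepsilon>0$. Then (1) holds with both ratios of $h$ deleted, with constants that also depend on $L$ and $\varepsilon$.*

**Theorem 2** ([DS, Theorem 2.1]). *Without assuming inner uniformity, for all $x\in\Gamma$,*
$$\psi(x)\le C\sum_{n\ge\delta(x)^2}\frac{\pi(\partial\Gamma\cap B(x,\sqrt n))}{V(x,\sqrt n)}.$$

These are the two main theorems of [DS]. Theorem 2 already has an elementary proof there, which we include in shortened form. Our subject is Theorem 1.

### Previous work

The only proof of Theorem 1 that I know is the one in [DS]. It sums the two-sided Dirichlet heat kernel estimate for $\Gamma$. That estimate is due to Gyrya and Saloff-Coste [GS], and was transferred to graphs by Houston-Edwards [HE] using the cable process. Behind it are:

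* the boundary Harnack principle, following Aikawa [Ai];
* doubling and Poincaré inequalities for the measure $h^2\pi$, the latter proved with Whitney coverings;
* the parabolic Harnack theory, applied to the Doob transform of the killed walk.

The boundary Harnack principle has since received more general proofs, and in some settings shorter ones [LS, BM, DSa, Ch, Ha]. These concern only the first item. Kajino and Murugan [KM] estimate harmonic measure in uniform domains and also study the Laplacian of the profile. They use the boundary Harnack principle and a capacity density condition, which excludes the thin sets $K$ that motivate [DS].

### What is new

We prove Theorem 1, in full generality, with none of the three items above. We use no cable process, no estimate of a heat kernel or Green function of $\Gamma$, and no uniqueness theorem for the profile.

The profile is subharmonic on $G$, and its Laplacian is the flux of $h$ into $K$. Let $m(r)$ be the value at $x$ of the least harmonic majorant of $h$ in the ambient ball $B(x,r)$, after discarding the parts of $\Gamma$ that $K$ cuts off from $x$ in that ball. We show three things.

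1. $m(r)\approx h(x_r)$.
2. The increment of $m$ across the scale $r$ is comparable to $r^2/V(x,r)$ times the flux at that scale.
3. $\psi(x)=1-h(x)/m(\infty)$.

Then (1) is the telescoping series for $h(x)\bigl(1/m(1)-1/m(\infty)\bigr)$. This argument, in Section 4, is the contribution of the paper.

Sections 2 and 3 give short, complete proofs of the known facts it needs. Relating the growth of a subharmonic function to its Riesz mass is the idea of Jensen's formula; compare also the Wolff potential estimates of [KiM]. Lemma 5 is a Carleson estimate, and such estimates have been proved without the boundary Harnack principle before, for instance in [AHL]. Our proof of it adapts the weighted maximum device of Krylov and Safonov [KS], which is also used in [Ha].

## 2. Standard estimates in the ambient graph

For a finite set $B$ with exit time $T$, put
$$p^B_n(a,b)=\mathbb P^a(X_n=b,\ n<T)/\pi(b),\qquad g_B=\sum_{n\ge0}p_n^B.$$
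Summing the increments of $f(X_n)$ up to time $T$ gives, for every function $f$ and every $z\in G$,
$$\mathbb E^zf(X_T)-f(z)=\sum_{v\in B}g_B(z,v)\,(Pf-f)(v)\,\pi(v).\tag{2}$$
By (G), (D) and the bound $t^{\gamma/2}e^{-ct}\le C/t$,
$$p_n(a,b)\le\frac{C\min(1,n/\rho^2)}{V(a,\rho)}\qquad\text{if }d(a,b)\ge\rho>0,\ n\ge0.\tag{3}$$

**Proof of Theorem 2.** A union bound gives $\psi(x)\le\sum_{v\in\partial\Gamma}\pi(v)\sum_np_n(x,v)$. Let $\rho=d(x,v)$. By (3) and (D),
$$\sum_{n<\rho^2}p_n(x,v)\le \frac{C\rho^2}{V(x,\rho)}\le \sum_{\rho^2\le n<2\rho^2}\frac C{V(x,\sqrt n)}.$$
With (G), this gives $\sum_np_n(x,v)\le C\sum_{n\ge \rho^2}1/V(x,\sqrt n)$. Now exchange the sums over $v$ and $n$. ∎

**Lemma 3.** *There is an integer constant $A\ge4$ such that the following hold for all $x\in G$ and $r\ge1$, with $B=B(x,Ar)$.*

(a) *$g_B(a,b)\ge c\,r^2/V(x,r)$ for $a,b\in B(x,2r)$.*

(b) *If $f\ge0$ is superharmonic on $B$, then $\sum_{b\in B(x,r)}f(b)\pi(b)\le CV(x,r)f(x)$.*

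(c) *$g_B(a,b)\le C_\theta\,r^2/V(x,r)$ for $a,b\in B$ with $d(a,b)\ge\theta r>0$.*

*Proof.* Let $a,b\in B(x,2r)$ and $4r^2\le n\le8r^2$. Since $d(X_T,b)\ge Ar/2$, the strong Markov property, (G) and (3) give
$$p^B_n(a,b)=p_n(a,b)-\mathbb E^a\bigl[p_{n-T}(X_T,b);\,T\le n\bigr]\ge\frac{c-CA^{-2}}{V(x,r)},$$
with $c,C$ independent of $A$. Fix $A$ so that $CA^{-2}\le c/2$. Summing over $n$ gives (a). The inequality $f(x)\ge\sum_bp^B_n(x,b)f(b)\pi(b)$ gives (b).

For (c), choose $z$ with $d(x,z)=\lceil(A+2)r\rceil$, and put $N=\lceil3Ar^2\rceil$. The ball $B(z,r)$ is disjoint from $B$, and its points are within distance $3Ar$ of every point of $B$. By (G) and (D), the walk started anywhere in $B$ lies in $B(z,r)$ at time $N$ with probability at least $c$. Hence $\mathbb P^a(T>kN)\le(1-c)^k$, and $\mathbb E^aT\le Cr^2$. Therefore
$$\sum_{n\ge0}p^B_{n+N}(a,b)\le\sum_{n\ge0}\mathbb P^a(T>n)\,\max_wp_N(w,b)\le\frac{Cr^2}{V(x,r)}.$$
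Each of the first $N$ terms of $g_B(a,b)$ is at most $C_\theta/V(x,r)$, by (3) and (D). ∎

The constant $A$ is now fixed, and (G) will not be used again.

## 3. Consequences of inner uniformity

From now on $\Gamma$ is inner uniform and $h$ is a harmonic profile. For $x\in\Gamma$ and $r\ge1$ we use two sets.

The first is the interior ball $S(x,r)=B(x_r,c_ur/16)$. On it $\delta\ge c_ur/16$, so it lies in $\Gamma$. Geodesics from $x_r$ to its points stay inside it, so $S(x,r)\subset B_\Gamma(x,r)\subset B(x,r)$. By (D),
$$\pi(S(x,r))\approx V_\Gamma(x,r)\approx V(x,r).\tag{4}$$
Lemma 3(b) therefore gives
$$\min_{S(x,r)}f\le C_0f(x)\quad\text{if $f\ge0$ is superharmonic on }B(x,Ar).\tag{5}$$

The second is $U(x,r)$, the connected component of $x$ in $\Gamma\cap B(x,r+1)$. It contains $B_\Gamma(x,r)$. A vertex of $\Gamma\cap B(x,r)$ lies in the same component of $\Gamma\cap B(x,r+1)$ as all its neighbours in $\Gamma$. So for $f=h\mathbf 1_{U(x,r)}$ and $v\in B(x,r)$,
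$$(Pf-f)(v)\,\pi(v)=\begin{cases}0,&v\in\Gamma,\\ \sum_{y\in U(x,r)}\mu_{vy}h(y),&v\in K.\end{cases}\tag{6}$$

**Lemma 4.** *There are constants $C_1$ and $\beta$ such that:*

(a) *$U(x,Ar)\subset B_\Gamma(x,C_1r)$ for $x\in\Gamma$ and $r\ge1$;*

(b) *$h(a)\le C\bigl(1+d_\Gamma(a,b)/s\bigr)^\beta h(b)$ whenever $\delta(a),\delta(b)\ge s>0$.*

*Proof.* (a) Suppose $U(x,Ar)$ has a point at inner distance at least $3N\lceil r\rceil$ from $x$. Being connected, it then has points $y_1,\dots,y_N$ with $d_\Gamma(x,y_j)=3j\lceil r\rceil$. The balls $B_\Gamma(y_j,r)$ are disjoint subsets of $B(x,2Ar)$. Each has measure at least $cV(x,2Ar)$, by (4) and (D). So $N\le C$.

(b) Take an inner uniform path $z_0,\dots,z_\ell$ from $a$ to $b$. For $j\le\ell/2$,
$$\delta(z_j)\ge\max(c_uj,\ s-j)\ge c_u(s+j)/3.$$
Apply (H) in $B(z_j,\delta(z_j)/2)\subset\Gamma$, and note that $h$ changes by a factor at most $C_c$ along an edge of $\Gamma$. This gives $h(z_i)\approx h(z_j)$ for all indices $i$ with $j\le i\le j+\lceil c_u(s+j)/12\rceil$.

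Advancing $j$ by this amount multiplies $s+j$ by at least $1+c_u/12$. So we pass the midpoint of the path after at most $1+C\log(1+\ell/s)$ comparisons. Do the same from $b$, and use $\ell\le C_Ud_\Gamma(a,b)$. ∎

In particular, with constants depending on $\lambda\ge1$,
$$h(w)\approx h(x_r)\qquad\text{if }d_\Gamma(x,w)\le\lambda r\text{ and }\delta(w)\ge r/\lambda.\tag{7}$$
This applies to $w\in S(x,r)$, to $w=y_r$ with $y\in B_\Gamma(x,r)$, and to $w=x_s$ with $s\approx r$.

**Lemma 5.** *For $x\in\Gamma$ and $r\ge1$, we have $h\le C\,h(x_r)$ on $U(x,r)$.*

*Proof.* Fix $\eta>0$ with $C_0(e^{C_1\eta}-1)= 1/2$. By Lemma 4(b) with $s=1$, $h$ grows at most polynomially. So the function
$$q(y)=h(y)\,e^{-\eta\, d_\Gamma(x,y)/r}$$
attains its maximum over $\Gamma$ at some point $z$. By maximality and Lemma 4(a), $h\le e^{C_1\eta}h(z)$ on $U(z,Ar)$. Thus
$$f=e^{C_1\eta}h(z)-h\mathbf 1_{U(z,Ar)}$$
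is nonnegative, and it is superharmonic on $B(z,Ar)$ by (6). By (5), some $w\in S(z,r)$ satisfies
$$h(z)-h(w)\le f(w)\le C_0f(z)=h(z)/2.$$
Put $t=d_\Gamma(x,z)/r$. Lemma 4(b), with $s=c_ur/16$, gives $h(z)\le2h(w)\le C(1+t)^\beta h(x_r)$. Hence
$$\max q=q(z)\le C(1+t)^\beta e^{-\eta t}h(x_r)\le C\,h(x_r).$$
On $U(x,r)\subset U(x,Ar)$ we have $h\le e^{C_1\eta}q$, which proves the lemma. ∎

## 4. The telescoping argument

Fix $x\in\Gamma$. For $r\ge1$, let $T_r$ be the exit time from $B(x,r)$ of the walk on $G$, which is not killed on $K$. Define
$$h_r=h\mathbf 1_{U(x,r)},\qquad u_r(z)=\mathbb E^zh_r(X_{T_r}),\qquad m(r)=u_r(x).$$
The function $u_r$ is harmonic on the whole ball $B(x,r)$ and equals $h_r$ outside it. By (2) and (6),
$$u_r(z)-h_r(z)=\sum_{v\in K\cap B(x,r)}\ \sum_{y\in U(x,r)}g_{B(x,r)}(z,v)\,\mu_{vy}h(y)\ \ge0.\tag{8}$$
For $s\ge r$, the function $u_s$ is harmonic on $B(x,r)$, and $h_s\ge h_r$. So
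$$u_s(z)-u_r(z)=\mathbb E^z(u_s-h_r)(X_{T_r})\ge\mathbb E^z(u_s-h_s)(X_{T_r})\ge0.\tag{9}$$
In particular $m$ is nondecreasing, with a limit $m(\infty)\le\infty$. We measure the flux at scale $r$ by
$$F(r)=\sum_{y\in\partial_I\Gamma\cap B_\Gamma(x,r)}h(y)\pi(y).$$

**Proposition 6.** *For all $r\ge1$:*

(a) $m(r)\approx h(x_r)$;

(b) $\displaystyle c\,\frac{r^2F(r)}{V(x,r)}\le m(Ar)-m(r)\le C\,\frac{r^2F(C_1r)}{V(x,r)}$;

(c) *$m(\infty)=\sup h$, and $\psi(x)=1-h(x)/m(\infty)$, where $1/\infty=0$.*

*Proof.* (a) By (8) and (H), $h(x_r)\le u_r(x_r)\le Cm(r)$. By Lemma 5, $m(r)\le\max h_r\le Ch(x_r)$.

(b) Both bounds come from formula (8) for the function $\varphi=u_{Ar}-h_{Ar}$.

Each $y\in\partial_I\Gamma\cap B_\Gamma(x,r)$ lies in $U(x,Ar)$ and has a neighbour $v\in K\cap B(x,2r)$, with $\mu_{vy}\ge\pi(y)/C_c$. So (8) and Lemma 3(a) give $\varphi\ge c\,r^2F(r)/V(x,r)$ on $B(x,2r)$. Since $X_{T_r}\in B(x,2r)$ under $\mathbb P^x$, the lower bound follows from (9).

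For the upper bound, $u_{Ar}-u_r$ is nonnegative and harmonic on $B(x,r)$. Also $u_r(x_r)\ge h(x_r)=h_{Ar}(x_r)$. So (H) gives
$$m(Ar)-m(r)\le C\,(u_{Ar}-u_r)(x_r)\le C\varphi(x_r).$$
Every $v\in K$ is at distance at least $c_ur/8$ from $x_r$. By (8), Lemma 3(c) and Lemma 4(a),
$$\varphi(x_r)\le\frac{Cr^2}{V(x,r)}\sum_{y\in U(x,Ar)}h(y)\sum_{v\in K}\mu_{vy}\le\frac{Cr^2F(C_1r)}{V(x,r)}.$$

(c) Put $M=\sup h$.

*Suppose $M<\infty$.* The functions $u_r$ increase to a harmonic function $u$ on $G$ with $h\le u\le M$. Applying (H) to $u-\inf u$ on large balls shows that $u$ is constant. So $m(\infty)=M$.

The function $u_r-h_r$ is harmonic on $\Gamma\cap B(x,r)$, vanishes outside $B(x,r)$, and is at most $M$. Stopping at $\min(\tau,T_r)$ gives $m(r)-h(x)\le M\psi(x)$. Letting $r\to\infty$, we get $h(x)\ge M(1-\psi(x))$. Conversely,
$$h(x)=\mathbb E^x[h(X_n);\,\tau>n]\le M\,\mathbb P^x(\tau>n)\longrightarrow M(1-\psi(x)).$$

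*Suppose $M=\infty$.* By Lemma 5, $h(x_r)\to\infty$. So $m(\infty)=\infty$ by (a), and $t_r=\min_{S(x,r)}h\to\infty$ by (7).

Consider $f=\min(1,\psi+h/t_r)$. It is superharmonic on $\Gamma$ as a minimum of harmonic functions, and on $K$ because it takes its maximum value $1$ there. It also equals $1$ on $S(x,r)$. So (5) gives $\psi(x)+h(x)/t_r\ge1/C_0$. Letting $r\to\infty$, we get $\psi(x)\ge1/C_0$.

This holds for every starting point in $\Gamma$, so the Markov property gives
$$\mathbb P^x(\tau>n)\le C_0\,\mathbb P^x(n<\tau<\infty)\longrightarrow0.$$
Thus $\psi(x)=1$. ∎

**Proof of Theorem 1.** Let $x\in\Gamma\setminus\partial_I\Gamma$. Then $B(x,1)$ does not meet $K$, so $m(1)=h(x)$ by (8). Proposition 6(c) gives the exact identity
$$\psi(x)=h(x)\Bigl(\frac1{m(1)}-\frac1{m(\infty)}\Bigr)=h(x)\sum_{k\ge0}\frac{m(A^{k+1})-m(A^k)}{m(A^k)\,m(A^{k+1})}.\tag{10}$$
Put
$$\Phi(r)=\frac{r^2F(r)}{V(x,r)\,h(x_r)^2}.$$
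By (D), (7) and the monotonicity of $F$,
$$\Phi(r)\le C_\lambda\Phi(s)\qquad\text{for }1\le r\le s\le\lambda r.\tag{11}$$

Fix an integer $k_0\ge0$ with $A^{k_0}\ge C_1$. By Proposition 6(a,b), (D) and (7), the $k$-th term of the series in (10) lies between $c\,\Phi(A^k)$ and $C\,\Phi(A^{k+k_0})$. By (11), the sum of $\Phi(\sqrt n)/n$ over $A^{2k}\le n<A^{2k+2}$ lies between $c\,\Phi(A^k)$ and $C\,\Phi(A^{k+1})$. Summing over $k$,
$$\psi(x)\approx h(x)\sum_{k\ge0}\Phi(A^k)\approx h(x)\sum_{n\ge1}\frac{\Phi(\sqrt n)}n=\sum_{n\ge1}\ \sum_{\substack{y\in\partial_I\Gamma\\ d_\Gamma(x,y)^2\le n}}\frac{h(x)\,h(y)\,\pi(y)}{h(x_{\sqrt n})^2\,V(x,\sqrt n)}.$$
The inner sum is empty for $n<d_\Gamma(x,\partial_I\Gamma)^2$. In each term, $h(x_{\sqrt n})\approx h(y_{\sqrt n})$ by (7), and $V(x,\sqrt n)\approx V_\Gamma(x,\sqrt n)$ by (4). This proves (1).

Finally, suppose $\Gamma$ is uniformly $S$-transient, and put $r=\max(1,8L/c_u)$. For every $z\in\Gamma$ we have $\delta(z_r)\ge L$, so $\psi(z_r)\le1-\varepsilon$. Proposition 6(c), applied at $z_r$, shows that $M=\sup h$ is finite and that $h(z_r)\ge\varepsilon M$. Since $d_\Gamma(z,z_r)\le r/4$, controlled weights give
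$$C_c^{-r/4}\,\varepsilon M\le h(z)\le M\qquad(z\in\Gamma).$$
So both ratios of $h$ in (1) are comparable to $1$, with constants that also depend on $L$ and $\varepsilon$. ∎

**Scope.** The paper [DS] also derives from the Dirichlet heat kernel some estimates for hitting $K$ at a prescribed vertex or time. These are separate from its two main theorems, and we do not reprove them.

## References

[Ai] H. Aikawa, Boundary Harnack principle and Martin boundary for a uniform domain, *J. Math. Soc. Japan* 53 (2001), 119–145.

[AHL] H. Aikawa, K. Hirata and T. Lundh, Martin boundary points of a John domain and unions of convex sets, *J. Math. Soc. Japan* 58 (2006), 247–274.

[BM] M. T. Barlow and M. Murugan, Boundary Harnack principle and elliptic Harnack inequality, arXiv:1701.01782.

[Ch] A. Chen, Boundary Harnack principle on uniform domains, arXiv:2402.03571.

[DS] E. Dautenhahn and L. Saloff-Coste, Hitting probabilities and uniformly $S$-transient subgraphs, *Electron. J. Probab.* 29 (2024), 1–33. Theorem numbers refer to arXiv:2311.06886.

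[De] T. Delmotte, Parabolic Harnack inequality and estimates of Markov chains on graphs, *Rev. Mat. Iberoamericana* 15 (1999), 181–232.

[DSa] D. De Silva and O. Savin, A short proof of boundary Harnack principle, *J. Differential Equations* 269 (2020), 2419–2429.

[GS] P. Gyrya and L. Saloff-Coste, *Neumann and Dirichlet heat kernels in inner uniform domains*, Astérisque 336 (2011).

[Ha] T. Hara, Boundary Harnack principle for abstract supersolutions on uniform domains, arXiv:2611.01586.

[HE] K. Houston-Edwards, *Discrete heat kernel estimates in inner uniform domains*, Ph.D. thesis, Cornell University, 2018.

[KM] N. Kajino and M. Murugan, Heat kernel estimates for boundary traces of reflected diffusions on uniform domains, arXiv:2312.08546.

[KiM] T. Kilpeläinen and J. Malý, The Wiener test and potential estimates for quasilinear elliptic equations, *Acta Math.* 172 (1994), 137–161.

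[KS] N. V. Krylov and M. V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, *Izv. Akad. Nauk SSSR Ser. Mat.* 44 (1980), 161–175.

[LS] J. Lierl and L. Saloff-Coste, Scale-invariant boundary Harnack principle in inner uniform domains, arXiv:1110.2763.
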